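\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Topological mass for arbitrary spin in seven dimensions and dualities in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The duality between the topologically massive and self dual three-form theories in seven dimensions is extended to every massive bosonic representation of the Poincar\'e group, chiral or not. The gauge theory is given in closed form. A local invertible change of variables turns it into a first order theory without gauge invariance plus a decoupled Chern--Simons term. The result holds in any dimension $4k-1$, and in three dimensions it connects the first order models with those of order $2s$ for every integer spin $s$. Dimensional reduction gives dual pairs of $BF$ type for every integer spin in four dimensions.
\end{abstract}

Chern--Simons terms give mass to gauge fields in $D=4k-1$ dimensions without breaking gauge invariance \cite{DJT}. The same particles are described by first order self dual actions with no gauge invariance \cite{TPN}, and a master action relates the two descriptions \cite{DJ}. Betancourt and Khoudeir \cite{BK} established this duality for the three-form in seven dimensions, and obtained from it the dualities of massive antisymmetric fields in four dimensions. Much less is known for other spins. In three dimensions there are, for every integer spin $s$, first order models \cite{AK,TV} and gauge theories of order $2s$ \cite{BHT,KP}. They have been connected for $s\le2$ \cite{DM}. For $s=3$ the chain of dualities that starts at first order stops at fourth order and does not reach the sixth order model \cite{gap}. For $s=4$ it has also been carried only to fourth order \cite{MB}. In seven dimensions the only chiral higher spin theories of topologically massive type known to us are those of \cite{BKRY,JM}, for the rectangular Young diagram with two columns.

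Here we treat all spins and all Young diagrams at once. We write a topologically massive action for each particle and determine its spectrum (statement A below). We then construct a first order self dual action and prove the duality off shell (B). Next we show that any other action for the same particle, of any order, is dual to the self dual one (C). Finally we reduce the seven dimensional theories to four dimensions. Since the proofs do not depend on the dimension, we keep $D\ge3$ arbitrary until that point.

All actions are quadratic, local and Lorentz invariant, and their fields are finitely many real tensors. The metric is mostly plus and the mass is one. An action is $\frac12\int\phi\cdot E\phi$, where the kinetic operator $E$ equals its formal adjoint $E^\dagger$. We call a set of fields \emph{auxiliary} if its action is decoupled and its kinetic operator has a differential operator as inverse. A \emph{spectator} is a field that does not appear in the action. We write $I\simeq I'$ if, after adding auxiliary fields and spectators to each side, the two actions are related by a covariant linear change of variables that is local and has a local inverse.

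A massive boson is labelled by a highest weight $\lambda=(\lambda_1,\dots,\lambda_r)$ of the little algebra $so(D-1)$. In seven dimensions $\lambda_1\ge\lambda_2\ge|\lambda_3|$, and the sign of $\lambda_3$ is the chirality. Choose an integer $s\ge\max(1,|\lambda_1|)$. The case of main interest is $s=|\lambda_1|$. Add to space-time a second timelike unit vector $e$, and let $V$ be the irreducible representation of $so(2,D-1)$ with highest weight $(s,\lambda)$. It consists of traceless tensors with the corresponding Young symmetry. For a chiral particle ($D$ odd, $\lambda_r\ne0$) they are also self dual or anti self dual in the first column. This is a real condition when $D=4k-1$, and we consider chiral particles only in those dimensions. Thus $V$ is real and carries an invariant symmetric form $\langle\ ,\ \rangle$.

Let $J(k,k')$ be the generator that acts on vectors by $y\mapsto k\,(k'\cdot y)-k'\,(k\cdot y)$, and put $J_{\mu\nu}=J(e_\mu,e_\nu)$, $\beta_\mu=J(e_\mu,e)$. On $V$-valued fields we define
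\begin{equation}\label{K}
b=\frac1s\,\beta^\mu\partial_\mu,\qquad h=b^2-\Box,\qquad
K=b\prod_{j=1}^{s-1}\frac{s^2b^2-j^2\Box}{s^2-j^2}.
\end{equation}
These operators commute and are self adjoint, and $K$ has order $n=2s-1$. The first one is Bhabha's operator \cite{Bh}, whose wave equation $(b-1)Z=0$ contains $s$ different masses. The factor $K$ will leave only one of them. The topologically massive and Chern--Simons actions are
\begin{equation}\label{TM}
I_{TM}[Z]=\frac12\int\langle Z,K(b-1)Z\rangle,\qquad
I_{CS}[A]=-\frac12\int\langle A,KA\rangle .
\end{equation}
For $D=7$ and the weight $(1,1,1,1)$, $Z$ is a three-form, $K=b$ is its curl, and $I_{TM}$ is the action of \cite{BK}. For $D=3$ and the weight $(s,s)$, $Z$ is a symmetric traceless tensor of rank $s$. Then $KZ$ is the Cotton tensor \cite{PT}, whose expression through helicity projectors and in factorized form is found in \cite{proj}, and $I_{TM}$ is the model of order $2s$ of \cite{BHT,KP}.

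To find the properties of these operators, replace $\partial$ by a complex vector $q$ with $q^2=\omega^2\ne0$. The generator $sb=J(q,e)$ has eigenvalue $\omega$ on the null vector $P=q-\omega e$, eigenvalue $-\omega$ on $\bar P=q+\omega e$, and vanishes on their orthogonal complement. It is therefore conjugate to $\omega$ times the first Cartan generator. So $b$ is diagonalizable on $V$, with eigenvalues among $j\omega/s$, $j=-s,\dots,s$. The eigenspace $U_P$ with $b=\omega$ is the irreducible representation $\lambda$ of $so(D-1)$. The operator $K$ equals $b^n$ on $U_P\oplus U_{\bar P}$, which is the kernel of $h$, and vanishes on the other eigenspaces. Hence
\begin{equation}\label{Kh}
Kh=0,\qquad b^n=K+\ell h,
\end{equation}
where $\ell$ is the polynomial in $b$ and $\Box$ obtained by dividing $b^n-K$ by $h$.

Let $q_*$ be the value of $\partial$ on the plane wave $e^{-it}$, and let $U$ be the eigenspace $b=1$ at $q_*$. We label weights so that $U$ has highest weight $\lambda$. At $q_*$ the operator $b$ is Hermitian for $\langle\bar v,v'\rangle$ and has real eigenvalues, so this form is nondegenerate on $U$. It is definite because $U$ is irreducible under rotations. We fix the sign of $\langle\ ,\ \rangle$ so that it is positive there.

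The space $U_P$ is characterized by
\begin{equation}\label{hw}
J(k,P)\,v=-s\,(k\cdot P)\,v\qquad\hbox{for all vectors }k.
\end{equation}
Indeed, for $k$ orthogonal to $P$ and $\bar P$ the generator $J(k,P)$ raises the eigenvalue of $b$. For $k=P$ the equation is trivial, and for $k=\bar P$ it says $bv=\omega v$. Take $k=e_\mu$, and use $\omega=b$ on $U_P$ and the same argument on $U_{\bar P}$. This gives the Bianchi identity
\begin{equation}\label{Bi}
{\cal G}_\mu K=0,\qquad {\cal G}_\mu=J_{\mu\nu}\partial^\nu-\beta_\mu b+s\,\partial_\mu,
\qquad \partial^\mu{\cal G}_\mu=-sh .
\end{equation}
Its adjoint shows that the field strength $F=KZ$ and the actions (\ref{TM}) are invariant under
\begin{equation}\label{gauge}
\delta Z=(J_{\mu\nu}\partial^\nu+b\beta_\mu-s\,\partial_\mu)\,\xi^\mu,
\end{equation}
with arbitrary $V$-valued parameters $\xi^\mu$.

To exclude massless modes we must know that $F$ exhausts the gauge invariants. In three dimensions this was proved in \cite{HHL}, and the following argument covers every case. A linear local observable $v^\dagger Z$, with $v(q)$ a $V$-valued polynomial, is invariant under (\ref{gauge}) exactly when ${\cal G}_\mu v=0$. This implies $hv=0$. Let $v$ be homogeneous of degree $d-1$ with $hv=0$. We claim that
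\begin{equation}\label{claim}
v=0\quad\hbox{if }d<s+|\lambda_1|,\qquad
v=Kv'\ \hbox{ with $v'$ polynomial}\quad\hbox{if }d\ge2s .
\end{equation}

Equation (\ref{hw}) is covariant under $SO(D+1,\mathbb C)$ and defines $U_P$ for every null $P\neq0$. Let $H_d$ be the space of holomorphic functions $\sigma(P)\in U_P$ on the null cone without its vertex that are homogeneous of degree $d$. By the Borel--Weil theorem \cite{Bott}, $H_d=0$ unless the weight $(d-s,\lambda)$ is dominant, that is, unless $d\ge s+|\lambda_1|$. In that case $H_d$ is irreducible and has the dimension of the representation $(d-s,\lambda)$. Since $(b-\omega)(b+\omega)v=hv=0$, the function $\sigma=(b+\omega)v$ belongs to $H_d$. Its part odd in $\omega$ is $\omega v$, so it determines $v$. This proves the first claim.

For the second, consider the map $v_0\mapsto(b+\omega)Kv_0$ from $V$ to $H_{2s}$. A vector in its kernel is annihilated by every antisymmetric matrix $K(q)$, so it is orthogonal to every $U_P$. These spaces span an invariant subspace, hence all of $V$, and the map is injective. It is onto because $\dim H_{2s}=\dim V$. By irreducibility, $H_{d+1}$ is spanned by the products of $H_d$ with the components of $P$ when $d\ge2s$. Therefore $\sigma=\sum_ip_i(q,\omega)(b+\omega)Kv_i$ with polynomials $p_i$ and constant vectors $v_i$. We may replace $\omega$ by $b$ inside $p_i$, because $(b-\omega)(b+\omega)K=0$. The part odd in $\omega$ then gives $v=Kv'$, and (\ref{claim}) is proved.

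We now use the theorem of Ehrenpreis and Malgrange \cite{Ho}. For a matrix $G$ of differential operators with constant coefficients, the equation $G\xi=Z$ has a smooth solution on a convex open set if and only if $Z$ is annihilated by every such operator that annihilates $G$. If $s=|\lambda_1|$, (\ref{claim}) says that all invariants are derivatives of $F$, so $F=0$ implies that $Z$ is pure gauge. If $s>|\lambda_1|$, it says that when $F=0$ the remaining invariants are polynomials of bounded degree, and they depend on finitely many constants.

The field equation of $I_{TM}$, together with $hF=0$, gives
\begin{equation}\label{F}
bF=F,\qquad \Box F=F .
\end{equation}
Conversely, a solution of (\ref{F}) is its own potential, since $KF=b^nF=F$. The positive frequency solutions at rest form $U$. If a source term $\int\langle\tau,F\rangle$ is added to the action, the response is
\begin{equation}\label{resp}
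(\Box-1)F=-(b+1)K\tau .
\end{equation}
At $q_*$ the residue $(b+1)K$ is twice the orthogonal projector on $U$. It has the same sign as for a scalar with Lagrangian $\frac12\phi(\Box-1)\phi$. We have shown:

\medskip\noindent
{\bf A.} \emph{Let $s=|\lambda_1|$. On a convex open set every solution of $I_{CS}$ is pure gauge, and the solutions of $I_{TM}$ modulo (\ref{gauge}) correspond one to one to those of (\ref{F}). Thus $I_{TM}$ propagates the particle $\lambda$, with positive norm, and nothing else. For $s>|\lambda_1|$ the same holds up to a finite dimensional space of modes with $F=0$.}
\medskip

We turn to the self dual theory. We call an action \emph{self dual}, whether or not $\lambda$ is chiral, if $(\Box-1)E^{-1}$ is a differential operator, the positive frequency solutions at rest form $U$, and the residue is positive. Such an action has no gauge invariance. Let $g$ be the Taylor polynomial of $(1-b)^{-1/2}$ of degree $n-1$, and define the polynomials $w$, $\theta$, $a$ by
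\begin{equation}
g=\sum_{i=0}^{n-1}\binom{2i}{i}\frac{b^i}{4^i},\qquad
(1-b)g^2=1-b^nw,\qquad \theta=(1-b)g,\qquad a=\ell w .
\end{equation}
Note that $w=1$ at $b=1$. By (\ref{Kh}),
\begin{equation}\label{one}
g\theta+wK+ah=1 .
\end{equation}
For instance, for all particles with $s=2$ one has $K=b(4b^2-\Box)/3$, $g=1+b/2+3b^2/8$, $w=(40+15b+9b^2)/64$ and $a=-bw/3$. With three $V$-valued fields we form the action
\begin{equation}\label{IS}
I_S[f,\chi,C]=\int\Big[\frac12\langle f,K(b-1)f\rangle+\langle C,\theta f+h\chi\rangle+\frac12\langle C,wC\rangle\Big].
\end{equation}
It is the self dual theory in Stueckelberg form. To see this, let
\begin{equation}
\Pi=\begin{pmatrix}1-ah&gh\\ a\theta&ah\end{pmatrix}
\end{equation}
act on $\Psi=(f,\chi)$. Its entries commute, its trace is $1$ and its determinant is $ahwK=0$, so $\Pi^2=\Pi$. The replacement $\Psi\to\Pi\Psi$ changes neither $Kf$ nor $\rho=\theta f+h\chi$. Hence $I_S$ depends on $\Psi$ only through
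\begin{equation}
\Pi\Psi=(wKf+g\rho,\ a\rho).
\end{equation}
The field equations are
\begin{equation}
hC=0,\qquad K(b-1)f+\theta C=0,\qquad \rho+wC=0 .
\end{equation}
Multiply them by $a$, $g$ and $K$ respectively and add. By (\ref{one}) the result is $C=0$. It follows that $\rho=0$, that $Kf$ obeys (\ref{F}), and that $\Pi\Psi=(Kf,0)$. Conversely, each solution $F$ of (\ref{F}) gives the solution $(f,\chi,C)=(F,0,0)$.

For $s=1$ we have $g=w=1$, $a=0$ and $\Pi\Psi=(\hat f,0)$ with $\hat f=f+h\chi$. Then
\begin{equation}
I_S=\frac12\int\langle\hat f,(b-1)\hat f\rangle+\frac12\int\langle C+\theta\hat f,C+\theta\hat f\rangle ,
\end{equation}
which for the three-form is the action of \cite{TPN} plus an auxiliary field.

For $s>1$ the field $\Pi\Psi$ obeys a differential constraint, and we must trade it for unconstrained fields. Let $R=\mathbb R[\partial]$, and let $\cal P$ be the image of a covariant projector $\Pi$ acting on $R\otimes W$, where $W$ is a tensor representation. Then there are tensor representations $W_1$, $W_2$ and a covariant isomorphism
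\begin{equation}\label{BH}
{\cal P}\oplus(R\otimes W_1)\cong R\otimes W_2 .
\end{equation}
This is due to Bass and Haboush \cite{BH}. We recall the proof, since it tells how to find the isomorphism. Make the matrix $1-\Pi$ homogeneous with a scalar variable $t$. By Hilbert's syzygy theorem its cokernel has a finite minimal graded free resolution over $R[t]$. By complete reducibility, the generators at each step can be chosen to span a tensor representation. Multiplication by $t-1$ is injective on any graded module, so setting $t=1$ preserves exactness. We obtain a covariant free resolution $0\to L_p\to\dots\to L_0\to{\cal P}\to0$. A covariant surjection onto a direct summand of a module $R\otimes W$ splits covariantly, again by complete reducibility. So the resolution splits step by step, and ${\cal P}\oplus L_1\oplus L_3\oplus\cdots\cong L_0\oplus L_2\oplus\cdots$.

Now add to $I_S$ the auxiliary action $\int u'\cdot u$, with $u$ valued in $W_1$ and $u'$ in its dual. By (\ref{BH}) the pair $(\Pi\Psi,u)$ is in local invertible correspondence with an unconstrained field $\Phi$ valued in $W_2$. By (\ref{BH}) for $1-\Pi$, the remainder $(1-\Pi)\Psi$, together with some spectators, becomes a set of unconstrained spectators. Thus $I_S$ is equivalent to an action for $\Phi$, $C$ and $u'$.

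This action can be made first order by Higman's linearization trick. If it has order $N\ge2$, write its terms of that order as $\int\partial_\mu\phi\cdot L^\mu\phi$, with $L^\mu$ covariant of order $N-1$. Adding
\begin{equation}
-\int(\alpha_\mu-\partial_\mu\phi)\cdot(\alpha'^\mu-L^\mu\phi),
\end{equation}
which is an auxiliary action in shifted variables, lowers the order to at most $N-1$. Repeating this step gives a first order action $I_{SD}\simeq I_S$. Its fields are local functions of $\Pi\Psi$, $C$ and auxiliary fields. So all of them obey the Klein--Gordon equation as a differential consequence of the field equations, and the solutions are those of (\ref{F}). The sign of the residue is checked below.

The duality follows from the master action
\begin{equation}\label{master}
I_M=I_S[f,\chi,C]+I_{CS}[A].
\end{equation}
Variation of $A$ gives $KA=0$, and what is left is the self dual theory. To reach the topologically massive theory, set
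\begin{equation}\label{map}
Z=f+gA,\qquad Y=\theta f+h\chi-wKA,\qquad X=\chi+aA,\qquad C'=C+KA .
\end{equation}
By (\ref{one}), this change of variables has the local inverse
\begin{equation}
A=\theta Z-Y+hX,\qquad f=Z-gA,\qquad \chi=X-aA,\qquad C=C'-KA .
\end{equation}
Using $Kh=0$ and omitting total derivatives, we find
\begin{align}
\tfrac12\langle Z,K(b-1)Z\rangle&=\tfrac12\langle f,K(b-1)f\rangle-\langle A,K\theta f\rangle-\tfrac12\langle A,Kg\theta A\rangle,\\
\langle C',Y\rangle+\tfrac12\langle C',wC'\rangle&=\langle C,\rho\rangle+\tfrac12\langle C,wC\rangle+\langle A,K\theta f\rangle-\tfrac12\langle A,wK^2A\rangle .
\end{align}
In the sum the mixed terms cancel, and $K(g\theta+wK)=K$ by (\ref{one}). Therefore
\begin{equation}\label{id}
I_M=I_{TM}[Z]+\int\Big[\langle C',Y\rangle+\frac12\langle C',wC'\rangle\Big].
\end{equation}
The fields $C'$ and $Y$ are auxiliary, and $X$ is a spectator.

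The equivalence extends to sources and to the canonical structure. By (\ref{map}), $F=Kf+gKA$. In the presence of $\int\langle\tau,F\rangle$, the shift $A\to A+g\tau$ decouples $A$ and leaves
\begin{equation}
I_S+\int\langle\tau,Kf\rangle+\frac12\int\langle\tau,g^2K\tau\rangle .
\end{equation}
So $Kf$ has the response (\ref{resp}) up to a contact term. In particular the residue of $I_{SD}$ is positive. Contact terms cancel between the retarded and advanced responses, whose difference is the Peierls bracket. Both $F$ and $Kf$ therefore have the commutator $(b+1)K$ applied to that of a free scalar. For $s=|\lambda_1|$ these fields generate all linear observables of the two theories, so $F\leftrightarrow Kf$ is a Poincar\'e covariant canonical map between the reduced phase spaces. We conclude:

\medskip\noindent
{\bf B.} \emph{For every weight $(s,\lambda)$ as above there is a first order self dual action $I_{SD}$ for the particle $\lambda$, and}
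\begin{equation}\label{B}
I_{TM}\simeq I_{SD}+I_{CS}.
\end{equation}

The term $I_{CS}$ cannot be omitted. The rank of $E(q)$ at generic $q$ minus its rank at $q=0$ is invariant under $\simeq$. It equals $2\dim U$ for $I_{TM}$ and zero for $I_{SD}$. On a flat space-time with nontrivial topology, (\ref{id}) still holds and places the whole difference between the two theories in $I_{CS}$.

One can also see why the master action of \cite{DJ,BK} does not generalize directly. It has the form $I_{SD}[\phi]+I_{CS}[Z-T\phi]$, with $T$ local and $\phi$ determined locally by its own equation. Eliminating $\phi$ leaves a kinetic operator $-K+KLK$ with $L$ local. The second term vanishes at $q=0$ to order at least $4s-2$, whereas $Kb$ has degree $2s$. They can agree only for $s=1$. The factor $g$ in (\ref{map}) removes this obstruction.

We next compare $I_{SD}$ with an arbitrary action $I[\psi]$, with kinetic operator $E$. The argument adapts to gauge theories Wall's stable classification of quadratic forms by their linking forms \cite{Wall}. An observable $v^\dagger\psi$ is gauge invariant when a nonzero scalar polynomial multiple of the column $v$ lies in the image of $E$. Let $M(I)$ be the $R$-module of these columns modulo the image of $E$, that is, the gauge invariants modulo the field equations. It is unchanged by $\simeq$ and additive for decoupled actions.

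Suppose that $(\Box-1)M(I)=0$. The complex mass shell is a single orbit of $SO(D,\mathbb C)$, so $M(I)$, after complexification, is the module of sections of a homogeneous vector bundle on it. Covariant maps between such modules correspond to $so(D-1)$ maps between their fibres at $q_*$. We say that $I$ \emph{describes the particle} $\lambda$ if $(\Box-1)M(I)=0$ and this fibre is $U$. Self dual actions satisfy this condition, and so does $I_{TM}$ for $s=|\lambda_1|$.

For gauge invariant $v$ and $v'$, write $(\Box-1)v'=Ez$. The residue of their propagator is $v^\dagger z$ modulo $\Box-1$, and it defines an invariant Hermitian form on the fibre. This form is not zero. Indeed, over the local ring at the prime $\Box-1$, the Smith normal form of $E$ has diagonal entries $1$, $\Box-1$ and $0$, and each entry $\Box-1$ contributes a pole. Since $U$ is irreducible the form is definite, and we choose the overall sign of $I$ so that it is positive.

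Let $I_{SD}[\phi]$ now be any self dual action for $\lambda$, with kinetic operator $E_S$. By Schur's lemma the covariant complex maps $M(I_{SD})\to M(I)$ form a line. This line is stable under conjugation, so it contains a real isomorphism. After a real rescaling, the isomorphism matches the two residues at $q_*$, and hence on the whole mass shell. Let $T\psi$ be a covariant representative of the image of $\phi$. By complete reducibility there are covariant differential operators $S$ and $\Delta$ such that
\begin{equation}
T^\dagger E_S=ES,\qquad (\Box-1)T^\dagger=E\Delta .
\end{equation}
The operator $T\Delta$ is self adjoint, because $(\Box-1)T\Delta=\Delta^\dagger E\Delta$. Equality of the residues means that $T\Delta=(\Box-1)(E_S^{-1}+N)$, with $N$ local and self adjoint. From $(\Box-1)TS=\Delta^\dagger ES=T\Delta E_S$ we get
\begin{equation}
TS=1+NE_S .
\end{equation}
Consider the master action
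\begin{equation}
I_M'=I[\psi]+\int\Big[\eta\cdot(T\psi-\phi)+\frac12\,\eta\cdot N\eta\Big].
\end{equation}
A shift of $\phi$ shows that $I_M'\simeq I$. Substitute instead $\psi=\psi'+S\phi$ and $\eta=\eta'-E_S\phi$. The mixed terms are $\psi'\cdot(ES-T^\dagger E_S)\phi$ and $\eta'\cdot(TS-1-NE_S)\phi$, and both vanish. The kinetic operator of $\phi$ is $E_STS-2E_S(TS-1)+E_SNE_S=E_S$. Thus
\begin{equation}
I_M'=I_{SD}[\phi]+I_0,\qquad
I_0=I[\psi']+\int\Big[\eta'\cdot T\psi'+\frac12\,\eta'\cdot N\eta'\Big].
\end{equation}
Now $M(I)\cong M(I_{SD})\oplus M(I_0)$, and the first two bundles have the same rank, so $M(I_0)=0$. By the Ehrenpreis--Malgrange theorem, every solution of $I_0$ on a convex open set is pure gauge. If $I$ has no gauge invariance, neither has $I_0$. Then $M(I_0)$ is the whole cokernel of its kinetic operator, which therefore has a local inverse. This proves:

\medskip\noindent
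{\bf C.} \emph{If $I$ describes the particle $\lambda$ with positive residue, then $I\simeq I_{SD}+I_0$, where every solution of $I_0$ is locally pure gauge. Any two self dual actions for the same particle are equivalent, so (\ref{B}) holds for each of them.}
\medskip

In three dimensions we may thus take for $I_{SD}$ the action of Tyutin and Vasiliev \cite{TV}. For every integer $s\geq1$ it is dual to the model of order $2s$. For $s=3$ this joins the two pieces of the chain of \cite{gap}, by a master action rather than by Noether gauge embedding. In seven dimensions C applies to the third order model of \cite{BKRY}, whose invariants are the derivatives of a generalized Einstein tensor that obeys a massive self duality equation. That model is therefore dual to our first order theory for $\lambda=(2,2,\pm2)$.

We now set $D=7$ and reduce on a flat three-torus of unit volume, keeping the fields that do not depend on the internal coordinates. Then $b$ involves only the generators of the subalgebra $so(2,3)$. Under $so(2,3)\oplus so(3)$,
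\begin{equation}
V=\bigoplus_{0\le j\le t\le s}V_{(t,j)}\otimes W_{t,j},
\end{equation}
where $V_{(t,j)}$ has highest weight $(t,j)$ and $W_{t,j}$ is a multiplicity space. For $t<s$ the eigenvalues $\pm\omega$ of $b$ do not occur, so $K=0$ and these components are spectators of $I_{TM}$. For $t=s$ the operators (\ref{K}) are those of the four dimensional theory with weight $(s,j)$.

The eigenspace $b=1$ at rest is $U=\bigoplus_j[j]\otimes W_{s,j}$, where $[j]$ is the spin $j$ representation of the rotation group. So $n_j=\dim W_{s,j}$ is the multiplicity of spin $j$ in the $so(6)$ representation $\lambda$. The form $\langle\ ,\ \rangle$ is positive on $U$, hence each $W_{s,j}$ has an orthonormal basis, and all copies enter with the same sign. Applying B and C in four dimensions, we obtain
\begin{equation}\label{red}
I_{TM}\ \longrightarrow\ \sum_{j=0}^{s}n_j\,I_{TM}^{(s,j)},\qquad
I_{TM}^{(s,j)}\simeq I_{SH}^{(j)}+I_{CS}^{(s,j)} .
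\end{equation}
Here $n_j$ counts independent copies, and $I_{SH}^{(j)}$ is the Singh--Hagen action for spin $j$ \cite{SH}. The reduction of $I_{SD}$ is a self dual action for this collection of particles.

For the rectangular diagrams $\lambda=(s,s,\pm s)$, the space $U$ is the symmetric power of degree $2s$ of a chiral spinor of $so(6)$. This spinor is $[\frac12]\otimes[\frac12]$ under $so(3)\oplus so(3)$. Therefore
\begin{equation}
U=\bigoplus_{j=0}^{s}[j]\otimes[j],\qquad n_j=2j+1 .
\end{equation}
For $s=1$, $V_{(1,1)}$ consists of a vector and a two-form, and $V_{(1,0)}$ of a scalar and a three-form. We recover the triplet of Cremmer--Scherk actions \cite{CS} and the scalar model found in \cite{BK}. For $s=2$ the $35$ states split into five particles of spin $2$, three of spin $1$ and one scalar. In general $V_{(s,s)}$ consists of the traceless Lorentz tensors with two rows of lengths $(s,c)$, $c=0,\dots,s$. By A, the action $I_{TM}^{(s,s)}$ gives mass to a single particle of spin $s$ in four dimensions, through a topological term that generalizes $B\wedge F$.

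To summarize, every massive boson in seven dimensions has a topologically massive description (\ref{TM}) and a first order self dual description, and they differ exactly by a decoupled Chern--Simons theory. The three-form is the simplest chiral case. The gauge action, the Stueckelberg action (\ref{IS}) and the map (\ref{map}) are in closed form. The first order action is obtained from them by a finite algebraic procedure, and we have not tried to minimize its number of fields. All the results concern free bosons in flat space-time. Curved backgrounds and interactions are not treated.

\end{document}
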